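\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\La}{La}

\begin{document}

\title{A short proof of the general bound on the largest family of subsets avoiding a subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a poset $P$ of height $h(P)$, let $\La(n,P)$ denote the largest number of subsets of $[n]$ that can be chosen without creating a weak copy of $P$. Gr\'osz, Methuku and Tompkins proved that $\La(n,P)\le \frac{1}{2^{k-1}}\left(\abs{P}+(3k-5)2^{k-2}(h(P)-1)-1\right)\midbin$ for each $k\ge2$ and all large $n$.

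We give a self-contained proof of about one page. Ordering the sets of an interval chain by their largest elements, rather than by their sizes, reduces the technical part of the original argument to one elementary sum. It also replaces $(3k-5)2^{k-2}$ by $(k-1)2^{k-1}-1$, which is the same for $k=2$ and smaller for every $k\ge3$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$, and let $P$ be a finite nonempty poset. A family of sets $\A$ contains a \emph{copy} of $P$ if there is an injection $\varphi\colon P\to\A$ such that $\varphi(x)\subseteq\varphi(y)$ whenever $x\le y$. Otherwise $\A$ is \emph{$P$-free}. We denote by $\La(n,P)$ the largest size of a $P$-free family of subsets of $[n]$, and by $h(P)$ the \emph{height} of $P$, that is, the largest number of elements in a chain of $P$.

The theorems of Sperner \cite{sperner} and Erd\H{o}s \cite{erdos} determine $\La(n,P)$ when $P$ is a chain. Since any $P$ embeds in a chain of $\abs{P}$ elements, they give $\La(n,P)\le(\abs{P}-1)\midbin$. Burcsi and Nagy improved this by taking the height into account.

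\begin{theorem}[Burcsi, Nagy \cite{BN}]\label{thm:BN}
Every poset $P$ satisfies, for all large $n$,
\[
\La(n,P)\le\left(\frac{\abs{P}+h(P)}{2}-1\right)\midbin.
\]
\end{theorem}

Their proof is a version of Lubell's averaging argument \cite{lubell} in which maximal chains are replaced by double chains. Chen and Li \cite{CL} averaged over wider structures and lowered the coefficient of $\midbin$ to $O\bigl(\sqrt{\abs{P}h(P)}\bigr)$. Gr\'osz, Methuku and Tompkins then introduced interval chains and obtained the following result.

\begin{theorem}[Gr\'osz, Methuku, Tompkins \cite{GMT}]\label{thm:GMT}
Let $k\ge2$ be an integer. Every poset $P$ satisfies, for all large $n$,
\[
\La(n,P)\le\frac{1}{2^{k-1}}\left(\abs{P}+(3k-5)2^{k-2}(h(P)-1)-1\right)\midbin.
\]
\end{theorem}

Most of the work in \cite{GMT} goes into embedding $P$ in a large subfamily of an interval chain whose sets are ordered by size. This requires classifying the sets that are incomparable with some set above a given level, counting them level by level, and finding an exceptional set on each level that must be placed last. We know of no other proof for general $k$. The later paper of Guo, Chang, Chen and Li \cite{GCCL} restates the embedding estimate, describes its proof as technical, and sketches the case $k=2$.

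We avoid this analysis, and in doing so prove a stronger statement.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be an integer, and let $n$ be so large that $\midbin\ge(2n)^{k-1}$. Then every poset $P$ satisfies
\[
\La(n,P)\le\frac{1}{2^{k-1}}\left(\abs{P}+\bigl((k-1)2^{k-1}-1\bigr)(h(P)-1)-1\right)\midbin.
\]
\end{theorem}

For fixed $k$ the condition on $n$ holds for all large $n$. Moreover,
\[
(3k-5)2^{k-2}-\bigl((k-1)2^{k-1}-1\bigr)=(k-3)2^{k-2}+1
\]
is zero for $k=2$ and positive for $k\ge3$. Hence Theorem \ref{thm:main} implies Theorem \ref{thm:GMT} for every $k\ge2$.

We take the interval chain and the averaging over it from \cite{GMT}, and the induction on the height from \cite{BN}. What is new is the order and the count that it allows. We list the sets by their largest elements, much as the familiar greedy algorithm for intervals lists them by their right endpoints. The sets at the start of the list then lie in a single initial segment $[t]$, so we only need to ask of a later set whether it contains $[t]$. For $k=2$ this order coincides with that of Burcsi and Nagy.

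A suitable choice of $k$ recovers the logarithmic bound of \cite{GMT}, where the coefficient obtained was $h\log_2(\abs{P}/h+2)+2h$.

\begin{corollary}\label{cor:log}
If $P$ has height $h$ and $n$ is large, then
\[
\La(n,P)\le\left(h\log_2\left(\frac{\abs{P}}{h}+1\right)+h\right)\midbin.
\]
\end{corollary}

Let $K_{a,\ldots,a}$ be the poset consisting of levels of $a$ elements each, in which two elements are comparable exactly when they lie on different levels. Letting the number of levels grow in the next proposition shows that, for each $k$, the number $(k-1)2^{k-1}-1$ in Theorem \ref{thm:main} cannot be replaced by a smaller one.

\begin{proposition}\label{prop:sharp}
Fix $k\ge2$ and $h\ge3$, and let $P=K_{a,\ldots,a}$ have $h$ levels, where $a=2^{k-1}+1$. Then, for large $n$,
\[
\bigl(k(h-2)-o(1)\bigr)\midbin\le\La(n,P)\le\bigl(k(h-1)+1\bigr)\midbin.
\]
\end{proposition}

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}, followed by the deduction of Corollary \ref{cor:log}. Proposition \ref{prop:sharp} is proved in Section \ref{sec:sharp}.

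\section{Ordering an interval chain and the proof of Theorem \ref{thm:main}}\label{sec:main}

Put $d=k-1$, and use the conventions $[0]=\emptyset$ and $\max\emptyset=0$. For an integer $p\ge1$ and a set $U\subseteq[d]$, define
\[
S(p,U)=[p-1]\cup\{p+u:u\in U\}.
\]
The least positive integer missing from $S(p,U)$ is $p$, so different pairs $(p,U)$ give different sets. Let $\C$ be the family of all the sets $S(p,U)$. Its members inside $[n]$ form the $k$-interval chain of \cite{GMT}.

\begin{lemma}\label{lem:embed}
Let $P$ be a poset of height $h$. Every finite $P$-free family $\h\subseteq\C$ satisfies
\[
\abs{\h}\le\abs{P}+(d2^d-1)(h-1)-1.
\]
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=1$, then any $\abs{P}$ sets form a copy of $P$, and the bound follows. Let $h\ge2$. Suppose that $P$ has $a$ minimal elements, and delete them to obtain a poset $P'$ of size $\abs{P}-a$ and height $h-1$. We may assume that $\abs{\h}\ge a$.

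List the members of $\h$ in increasing order of their largest elements, putting smaller sets first in case of a tie and breaking any remaining ties arbitrarily. Let $A$ be the $a$-th set in the list, and let $t=\max A$. Divide the sets listed after $A$ into the family $\h'$ of those that contain $[t]$ and the family $\B$ of those that do not.

The first $a$ sets are subsets of $[t]$, so they would extend any copy of $P'$ in $\h'$ to a copy of $P$. Thus $\h'$ is $P'$-free, and by induction
\[
\abs{\h'}\le\abs{P}-a+(d2^d-1)(h-2)-1.
\]
Since $\abs{\h}=a+\abs{\h'}+\abs{\B}$, it remains to show that $\abs{\B}\le d2^d-1$.

Let $S(p,U)\in\B$. This set does not contain $[t]$, so $p\le t$. Its largest element is at least $t$, so $U$ is nonempty and
\[
t-\max U\le p\le t.
\]
For $1\le j\le d$ there are $2^{j-1}$ sets $U$ with $\max U=j$, and each allows $j+1$ integers $p$. The number of such pairs $(p,U)$ is therefore
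\[
\sum_{j=1}^{d}(j+1)2^{j-1}=\sum_{j=1}^{d}\bigl(j2^j-(j-1)2^{j-1}\bigr)=d2^d.
\]
One of these pairs, $(t-d,\{d\})$, gives no member of $\B$. Indeed, if it defines a set at all, that is, if $t-d\ge1$, then this set is $[t-d-1]\cup\{t\}$. It is contained in every member of $\C$ with largest element $t$, and in particular in $A$, so it is not listed after $A$.
\end{proof}

The theorem now follows by averaging over the permutations of $[n]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=\midbin$, and let $N_m$ be the number of $m$-element subsets of $[n]$ that belong to $\C$. We first check that
\begin{equation}\label{eq:density}
\frac{N_m}{\binom{n}{m}}\ge\frac{2^d}{M}\qquad\text{for all }0\le m\le n.
\end{equation}
If $d\le m<n-d$, then each $U\subseteq[d]$ gives an $m$-element set $S(m+1-\abs{U},U)\subseteq[n]$, so $N_m\ge2^d$, while $\binom{n}{m}\le M$. For every other $m$ we have $\binom{n}{m}\le n^d\le M/2^d$, while $N_m\ge1$ because $[m]\in\C$. This proves \eqref{eq:density}.

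Let $\A$ be a $P$-free family of subsets of $[n]$. Choose a permutation $\pi$ of $[n]$ uniformly at random, and put
\[
\h=\{S\in\C: S\subseteq[n]\text{ and }\pi(S)\in\A\}.
\]
This family is $P$-free, since $\pi$ preserves inclusion. For each $S\subseteq[n]$, the image $\pi(S)$ is uniformly distributed over the subsets of $[n]$ of size $\abs{S}$. Hence \eqref{eq:density} and Lemma \ref{lem:embed} give
\[
\frac{2^d\abs{\A}}{M}\le\sum_{A\in\A}\frac{N_{\abs{A}}}{\binom{n}{\abs{A}}}=\mathbb{E}\abs{\h}\le\abs{P}+(d2^d-1)(h(P)-1)-1.\qedhere
\]
\end{proof}

With $h=h(P)$, the bound just proved can also be written as
\begin{equation}\label{eq:short}
\La(n,P)\le\left(\frac{\abs{P}-h}{2^d}+d(h-1)\right)\midbin.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Write $\log_2(\abs{P}/h+1)=d+x$, where $d$ is an integer and $0\le x<1$. Since $\abs{P}\ge h$, we have $d\ge1$. For this $d$, the coefficient in \eqref{eq:short} is at most $h(2^x+d)$. By convexity $2^x\le1+x$, so it is at most $h(d+x)+h$.
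\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

The upper bound is \eqref{eq:short} with $d=k-1$ and $\abs{P}=(2^d+1)h$. For the lower bound we repeat the argument of \cite[Proposition 5]{GMT}, whose idea is credited there to Griggs, Li and Lu \cite{GLL}.

Take any copy of $P$ in a family of sets, and let $V_i$ be the union of the sets representing the $i$-th level from the bottom. For $1\le i\le h-2$, the $a>2^{k-1}$ sets representing level $i+1$ all contain $V_i$ and are contained in $V_{i+1}$. This forces $\abs{V_{i+1}}\ge\abs{V_i}+k$. A set on the bottom level is contained in $V_1$, and a set on the top level contains $V_{h-1}$, so their sizes differ by at least $k(h-2)$. Consequently the subsets of $[n]$ of the $k(h-2)$ middle sizes form a $P$-free family, and there are $\bigl(k(h-2)-o(1)\bigr)\midbin$ of them. \qed

\end{document}
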